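\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bPhi}{\overline{\Phi}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\CS}{\widehat{\mathrm{CS}}}
\allowdisplaybreaks

\title{Linear regression with data missing not at random:\\ minimax rates and a computational gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study linear regression with Gaussian covariates and errors when a fraction $\epsilon$ of the responses may be missing not at random, in the sense of the realisable contamination model of \citet{ma2024}. We determine the minimax rate as a function of the sample size $n$, the dimension $d$, the fraction $\epsilon$ and the confidence level. For fixed $\epsilon$, this rate is $1/\log(n/d)$, the square of the rate previously reported to be optimal, and it is attained by a confidence set that needs no knowledge of $\epsilon$. We then construct a polynomial-time estimator whose error is of order $\sqrt{\log d}/\log n$ when $\log^2 n\le d\le n^{0.99}$, and prove matching lower bounds for statistical query algorithms and low-degree tests. For these classes of procedures, the problem therefore has a superpolynomial gap between its statistical and computational sample complexities.
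\end{abstract}

\section{Introduction}

In many regression problems, the chance that a response is recorded depends on the response itself. Such data are missing not at random (MNAR) in the taxonomy that goes back to \citet{rubin1976}, and least squares applied to the complete cases is typically inconsistent. The classical remedy is to specify a model for the selection \citep{heckman1979}, but the conclusions are then only as reliable as that model. The \emph{realisable contamination model} of \citet{ma2024} instead lets an arbitrary mechanism act on a fraction $\epsilon$ of the data. With Gaussian errors, consistent estimation remains possible even for $\epsilon$ close to one. Optimal rates and polynomial-time algorithms for regression under models of this kind are among the open problems listed by \citet[Section~3.4.4]{maleki2026}.

We work in the following setting, which is that of \citet{verchand2026}. For $\theta\in\R^d$, let $P_\theta$ be the law of $(X,Y)$, where
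\[
X\sim N(0,I_d),\qquad Y=\theta^\top X+\xi,
\]
and $\xi\sim N(0,1)$ is independent of $X$. A known noise level $\sigma$ would simply multiply all of our rates. Given $(X,Y)$, let $\Omega\sim\mathrm{Bern}\bigl(\pi(X,Y)\bigr)$, where the measurable function $\pi$ is unknown and satisfies only
\begin{equation}\label{eq:model}
1-\epsilon\le\pi(x,y)\le1 .
\end{equation}
We observe $Z=(X,Y)$ if $\Omega=1$ and $Z=(X,\star)$ otherwise. Write $\cM(\theta,\epsilon)$ for the set of all laws of $Z$ that arise in this way. Our data are $n$ independent copies of $Z$. Every procedure below uses only $n$ and the complete cases, whereas the lower bounds allow all covariates to be seen. The results therefore also hold when $X$ and $Y$ go missing together.

Our starting point is an idea that \citet{ma2026} used to build confidence intervals for a univariate mean. Missingness cannot increase the probability of a tail event, and can reduce it by at most a factor of $1-\epsilon$. One may therefore impose the first of these constraints at all tail levels simultaneously, and rely on the second to exclude wrong parameters at a level of order $\sqrt{\log n}$. In Section~\ref{sec:stat}, we apply this idea to oblique projections of $(X,Y)$ and obtain the minimax rate for $\theta$, including its exact constant in fixed dimension. In Section~\ref{sec:comp}, we replace tail events by squared polynomials with an exponential tilt. This makes the constraints convex in $\theta$ and leads to a polynomial-time estimator. We also show that the remaining distance to the minimax rate cannot be closed in two standard models of computation. The proofs are collected in the appendices.

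\subsection{Related work}

\citet{ma2024} showed that, for fixed $\epsilon$ and $d$ and a broad class of designs, a minimum distance estimator has error of order $1/\sqrt{\log n}$. The closest work to ours is that of \citet{verchand2026}. Writing $\delta$ for the failure probability and $D=d+\log(1/\delta)$, they give a polynomial-time estimator for model~\eqref{eq:model} with error of order
\begin{equation}\label{eq:old-upper}
\frac{\epsilon}{1-\epsilon}\cdot\frac{\log\log\{n(1-\epsilon)/D\}}{\sqrt{\log\bigl(1+\frac{n\epsilon^2}{(1-\epsilon)D}\bigr)}} .
\end{equation}
In their Section~1.1, they also state a minimax lower bound of order
\begin{equation}\label{eq:old-lower}
\frac{\log\{1/(1-\epsilon)\}}{\sqrt{\log\bigl(1+\frac{n\epsilon^2}{(1-\epsilon)D}\bigr)}},
\end{equation}
and conclude that regression has no large statistical--computational gap. For $\epsilon\le1/2$, Theorem~\ref{thm:minimax} below shows that the minimax rate is in fact
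\begin{equation}\label{eq:new}
\sqrt{\frac Dn}+\frac{\epsilon}{\log(e+n\epsilon^2/D)} .
\end{equation}
Thus \eqref{eq:old-lower} cannot hold as stated for Gaussian covariates. The short calculation in Section~\ref{sec:warm} explains why. For fixed $\epsilon$, the discrepancy can also be seen by applying the computationally inefficient covariance estimator of \citet{verchand2026} to the vector $(X,Y)$. Our polynomial-time estimator removes the iterated logarithm from~\eqref{eq:old-upper} and improves its dependence on $1-\epsilon$ from polynomial to logarithmic. For fixed $\epsilon$ and $\delta$, its error is of smaller order than~\eqref{eq:old-lower} whenever $\log d=o(\log n)$.

For Gaussian mean estimation under realisable contamination, computational gaps and moment-based algorithms were obtained by \citet{verchand2026} and \citet{dkp2026}. \citet{dgkpx2026} studied regression in which a fraction of the responses may be replaced rather than hidden. In that larger model, the rate for fixed $\epsilon$ is $1/\sqrt{\log(n/d)}$, so \eqref{eq:new} separates the two models. Regression with unknown truncation \citep[e.g.][]{kouridakis2026} admits polynomial rates, but relies on structural assumptions about the selection. Simultaneous quantile constraints were used under Huber contamination by \citet{luo2024}, and across all projections by \citet{dgkl2026}.

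Our computational lower bound follows the hidden direction method of \citet{dks2017}, in the conditional form of \citet{dks2019}, together with the correlation arguments of \citet{feldman2017} and \citet{brennan2021}. The use of duality to match moments is also standard \citep[Chapter~8]{dk2023}. The step specific to our problem is Lemma~\ref{lem:match}, which loses no logarithmic factors and covers $\epsilon$ close to one.

\subsection{Notation}

We write $f\lesssim g$ when $f\le Cg$ for a universal constant $C>0$, and $f\asymp g$ when $f\lesssim g\lesssim f$. The Euclidean norm is $\|\cdot\|$, and $\preceq$ is the positive semi-definite order. The standard Gaussian density and survival function are $\phi$ and $\bPhi$, and $h_0,h_1,\ldots$ are the orthonormal Hermite polynomials. For $\epsilon\in[0,1)$ and $\delta\in(0,1/4]$, we set
\[
a=1-\epsilon,\qquad \Lambda=\log\frac1{1-\epsilon},\qquad D=d+\log\frac1\delta,\qquad H=\log\Bigl(e+\frac{n(1-\epsilon)\epsilon^2}{D}\Bigr).
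\]

\section{The unrestricted setting}\label{sec:stat}

We first place no limit on computation. Define $r^*\equiv r^*(n,d,\epsilon,\delta)$ to be the infimum of those $r\ge0$ for which some estimator $\widehat\theta$ satisfies
\[
\sup_{\theta\in\R^d}\ \sup_{M\in\cM(\theta,\epsilon)}\PP_M\bigl(\|\widehat\theta-\theta\|>r\bigr)\le\delta .
\]
We will assume that
\begin{equation}\label{eq:size}
n(1-\epsilon)\ge C_0D(1+\Lambda)^2
\end{equation}
for a sufficiently large universal constant $C_0$. Up to the logarithmic factor, this asks only that the expected number of complete cases be at least of order $D$.

\subsection{Minimax rates}

\begin{Theorem}\label{thm:minimax}
Let $\epsilon\in[0,1)$ and $\delta\in(0,1/4]$, and assume \eqref{eq:size}.
\begin{itemize}
\item[(a)] \emph{(Estimation)} We have
\[
r^*\asymp\sqrt{\frac Dn}+\frac{\Lambda}{\sqrt{H(H+\Lambda)}} .
\]
\item[(b)] \emph{(Adaptive inference)} The set $\CS$ in \eqref{eq:CS} does not depend on $\epsilon$, and contains $\theta$ with probability at least $1-\delta$ for every $\pi:\R^{d+1}\to[0,1]$. If $\pi$ satisfies \eqref{eq:model}, then with probability at least $1-\delta$ we have both $\theta\in\CS$ and $\mathrm{diam}(\CS)\lesssim r^*$.
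\end{itemize}
\end{Theorem}

By part~\emph{(b)}, not knowing $\epsilon$ costs at most a constant factor, even for a confidence set. When $\epsilon$ and $\delta$ are fixed, a small error $\rho$ requires $n=d\,e^{\Theta(1/\rho)}$ observations. In fixed dimension we can also identify the leading constant.

\begin{Proposition}\label{prop:constant}
Fix $d\in\mathbb N$, $\epsilon\in(0,1)$ and $\delta\in(0,1/4]$ with $\delta<1/(d+1)$. Then
\[
\lim_{n\to\infty}r^*\log n=\Lambda\sqrt{\frac{d}{2(d+1)}} .
\]
\end{Proposition}

\subsection{Construction of the confidence set}

\subsubsection{Warm-up: Two candidate slopes}\label{sec:warm}

Let $\theta'=\theta+\rho u$, where $\rho>0$ and $\|u\|=1$, and let $\lambda>1$ solve $\lambda-1/\lambda=\rho$. The variable $Y-\theta^\top X-\lambda u^\top X$ equals $\xi-\lambda u^\top X$ under $P_\theta$, and $\xi-u^\top X/\lambda$ under $P_{\theta'}$. Its two variances are $1+\lambda^2$ and $(1+\lambda^2)/\lambda^2$. For $t\ge0$, the half-space
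\[
A_t=\bigl\{(x,y):y-\theta^\top x-\lambda u^\top x>t\sqrt{1+\lambda^2}\bigr\}
\]
therefore satisfies, by Lemma~\ref{lem:tail},
\begin{equation}\label{eq:shear}
P_\theta(A_t)=\bPhi(t),\qquad P_{\theta'}(A_t)=\bPhi(\lambda t)\le e^{-(\lambda^2-1)t^2/2}\,\bPhi(t).
\end{equation}
Here $\lambda^2-1=\rho\lambda\ge\rho$. Missingness distorts either probability by a factor of at most $e^\Lambda$, so counting the complete cases in $A_t$ separates $\theta$ from $\theta'$ once $\rho t^2/2$ exceeds $\Lambda$. Since $t^2$ can be taken to be almost $2\log n$, this happens for $\rho$ of order $\Lambda/\log n$.

By comparison, shifting a Gaussian mean by $\rho$ changes a tail probability only by a factor of about $e^{\rho t}$, which leads to the rate $\Lambda/\sqrt{\log n}$. A change of slope is easier to detect because it changes the \emph{scale} of a projection.

\subsubsection{The general setting}

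For $A\subseteq\R^{d+1}$, let $\widehat M(A)=n^{-1}\sum_{i=1}^n\Omega_i\ind\{(X_i,Y_i)\in A\}$. With $C_*\ge1$ the universal constant from Lemma~\ref{lem:vc}, let
\begin{equation}\label{eq:gammas}
\gamma_1=C_*\sqrt{\frac Dn},\qquad\gamma_2=C_*\sqrt{\frac{D\log(en/D)}{n}} .
\end{equation}
We retain those parameters under which no half-space contains too many complete cases:
\begin{equation}\label{eq:CS}
\CS=\Bigl\{\theta'\in\R^d:\widehat M(A)\le\bigl(P_{\theta'}(A)+\gamma_1\bigr)\wedge\bigl(\sqrt{P_{\theta'}(A)}+\gamma_2\bigr)^2\text{ for all half-spaces }A\Bigr\}.
\end{equation}
As in \citet{ma2026}, coverage uses only the upper bound in \eqref{eq:model}. The lower bound, and hence $\epsilon$, enters only in the analysis of the diameter.

\section{The polynomial-time setting}\label{sec:comp}

The set \eqref{eq:CS} involves a search over all directions. We now ask what can be achieved with a number of real arithmetic operations that is bounded by a fixed polynomial in $n$ and $d$.

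\subsection{Attainable rates}

\begin{Theorem}\label{thm:efficient}
Let $\epsilon\in[0,1)$ and $\delta\in(0,1/4]$ be known, and assume \eqref{eq:size}. There is a polynomial-time estimator $\widehat\theta$ such that, for every $\theta\in\R^d$ and $M\in\cM(\theta,\epsilon)$, with probability at least $1-\delta$,
\[
\|\widehat\theta-\theta\|\lesssim\sqrt{\frac Dn}+\frac{\Lambda}{\sqrt{H\bigl\{1+\Lambda+H/\log(e+d/H)\bigr\}}} .
\]
\end{Theorem}

This is the minimax rate whenever $d\lesssim H$ or $H\lesssim1+\Lambda$. The second case includes heavy missingness, such as $1-\epsilon\le(D/n)^{0.01}$. In general, the bound exceeds the minimax rate by a factor of order at most $\sqrt{\log(e+d/H)}$. Table~\ref{tab} compares the rates in three regimes.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{lccc}
\toprule
& Minimax rate & Theorem~\ref{thm:efficient} & Earlier bound \eqref{eq:old-upper}\\
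\midrule
$d\lesssim\log n$ & $1/\log n$ & $1/\log n$ & $\log\log n/\sqrt{\log n}$\\
$\log^2n\le d\le n^{0.99}$ & $1/\log n$ & $\sqrt{\log d}/\log n$ & $\log\log n/\sqrt{\log n}$\\
$n=d^\kappa$, fixed $\kappa>1$ & $1/\log n$ & $1/\sqrt{\log n}$ & $\log\log n/\sqrt{\log n}$\\
\bottomrule
\end{tabular}
\caption{Rates for fixed $\epsilon\in(0,1)$ and $\delta$. In the last two rows, the rate of Theorem~\ref{thm:efficient} is matched by Theorem~\ref{thm:hard}.}\label{tab}
\end{table}

\subsection{Construction of the estimator}

We describe the estimator for two independent samples, each of size $n$. Splitting a single sample in half changes $H$, and hence our bounds, only by constant factors.

\subsubsection{A pilot estimator}

On the first sample, we solve the linear program
\begin{equation}\label{eq:pilot}
\widetilde\theta\in\mathop{\mathrm{argmin}}_{\theta'\in\R^d}\ \sum_{i:\Omega_i=1}\bigl(|Y_i-X_i^\top\theta'|-t\bigr)_+,\qquad t=\sqrt{2\Lambda+H/2}.
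\end{equation}
This is the insensitive loss of \citet{vapnik1995}, with a threshold so large that only the tails of the residuals contribute.

\begin{Proposition}\label{prop:pilot}
Under the conditions of Theorem~\ref{thm:efficient}, with probability at least $1-\delta/2$,
\[
\|\widetilde\theta-\theta\|\lesssim\sqrt{\frac Dn}+\frac{\Lambda}{\sqrt{H(1+\Lambda)}} .
\]
\end{Proposition}

\subsubsection{A convex refinement}

The pilot exploits the tails of the errors, and we use polynomials to reach those of the covariates. For a small universal constant $c_1>0$, let
\[
s=\sqrt{c_1H},\qquad m=\Bigl\lfloor\frac{c_1H}{\log(e+d/H)}\Bigr\rfloor,\qquad J=\binom{d+m}{m}.
\]
If $m<1+\Lambda$, we return $\widehat\theta=\widetilde\theta$. Otherwise, let $\mathbf h:\R^d\to\R^J$ list the orthonormal multivariate Hermite polynomials of degree at most $m$, and define
\[
G(\mu)=\E\bigl\{e^{\mu^\top X}\mathbf h(X)\mathbf h(X)^\top\bigr\},\qquad
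\Gamma=\E\bigl\{\Omega\, e^{s(Y-\widetilde\theta^\top X)-s^2/2}\,\mathbf h(X)\mathbf h(X)^\top\bigm|\widetilde\theta\bigr\}.
\]
The matrix $G(\mu)$ is known explicitly. Writing $\mu_*=s(\theta-\widetilde\theta)$ and integrating over $\xi$, we see from \eqref{eq:model} that
\begin{equation}\label{eq:sandwich}
(1-\epsilon)G(\mu_*)\preceq\Gamma\preceq G(\mu_*).
\end{equation}
Let $\widehat\Gamma$ be the entrywise median-of-means estimator of $\Gamma$, computed from the second sample with $\lceil8\log(2J^2/\delta)\rceil$ blocks. We find $\widehat\mu$ such that
\begin{equation}\label{eq:program}
\|\widehat\mu\|^2\le\Lambda\qquad\text{and}\qquad G(\widehat\mu)\preceq e^{3\Lambda}\,\widehat\Gamma,
\end{equation}
and return $\widehat\theta=\widetilde\theta+\widehat\mu/s$. If the search fails, we return $\widetilde\theta$. Each quadratic form of $G(\mu)$ is the Laplace transform of a non-negative function, so \eqref{eq:program} is a convex feasibility problem in $d$ variables.

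\subsection{Impossibility of faster rates}

A \emph{statistical query algorithm} with tolerance $\tau$ \citep{kearns1998} has no direct access to the data. Instead, it submits measurable functions $f$ with values in $[-1,1]$, possibly adaptively and at random, and for each one an oracle returns a number within $\tau$ of $\E_Mf(Z)$. We say that a statistic has \emph{degree at most $K$} if it is a sum of square-integrable terms that each involve at most $K$ observations. This includes every polynomial of degree at most $K$ in the data.

\begin{Theorem}\label{thm:hard}
Let $N\ge16$ be an integer, let $T=\log N$, and suppose that $d\ge48^2\,T$ and $1/N\le\epsilon\le1-1/N$. There exist
\[
\rho\asymp\frac{\Lambda}{\sqrt{T\bigl\{1+\Lambda+T/\log(e+d/T)\bigr\}}},
\]
a finite set $\cV$ of unit vectors, $M_0\in\cM(0,\epsilon)$ and $M_v\in\cM(\rho v,\epsilon)$ for $v\in\cV$, such that the following hold when $V$ is uniform on $\cV$.
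\begin{itemize}
\item[(a)] \emph{(Statistical queries)} There is an oracle for $M_V$ with tolerance $1/N$ against which every algorithm making at most $N^{\sqrt{d/T}/8}$ queries has $\|\widehat\theta-\rho V\|\ge\rho/2$ with probability at least $0.9$.
\item[(b)] \emph{(Low-degree tests)} Every statistic $f$ of $N$ observations with degree at most $\sqrt{d/T}/24$ satisfies
\[
\bigl|\E_V\E_{M_V}f-\E_{M_0}f\bigr|\le N^{-1}\,\mathrm{Var}_{M_0}^{1/2}(f).
\]
\end{itemize}
\end{Theorem}

Suppose that $n(1-\epsilon)\epsilon^2/D\ge n^c$ for some fixed $c>0$ and that $d/\log n\to\infty$, and take $N$ to be any fixed integer power of $n$. Then $T$ and $H$ are of the same order, so no statistical query algorithm with polynomially many queries and inverse polynomial tolerance improves on the rate of Theorem~\ref{thm:efficient}. As an example, fix $\epsilon$ and $\delta$ and consider the target accuracy $1/\log d$. By Theorem~\ref{thm:minimax}, this is attainable from $d^{O(1)}$ observations. Our polynomial-time estimator attains it from $d^{O(\sqrt{\log d})}$ observations, and Theorem~\ref{thm:hard} shows that the order of this exponent is optimal in the two models above.

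Theorem~\ref{thm:hard} has two limitations. Like other results of its type, it does not apply to all polynomial-time algorithms. Moreover, when $H=o(\log n)$, for instance when $n$ is nearly linear in $d$, it does not match Theorem~\ref{thm:efficient} at tolerance $1/n$.

\appendix

\section{Two contamination regimes}

We choose a small universal constant $\epsilon_0\in(0,1/2)$ first, and $C_0$ afterwards.

Suppose that $\epsilon\le\epsilon_0$, and put $\eta=\epsilon+\sqrt{D/n}$. Taking $C_0\ge\epsilon_0^{-2}$ and using $e^H\le3n\eta^2/D$, we obtain
\begin{equation}\label{eq:small}
\eta\le2\epsilon_0,\qquad\sqrt{D/n}\le2\eta\, e^{-H/2}.
\end{equation}

Now suppose that $\epsilon>\epsilon_0$. Then \eqref{eq:size} gives $\epsilon_0^2C_0(1+\Lambda)^2\le e^H\le2na/D$, and we also have $n/D\le e^{H+\Lambda}/\epsilon_0^2$. Hence, for any prescribed universal $c_*>0$, we may take $C_0$ large enough that $\log(en/D)\le2(H+\Lambda)$ and
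\begin{equation}\label{eq:large}
H\ge1/c_*,\qquad H+\Lambda\le c_*e^{H/2},\qquad\gamma_2^2\le4C_*^2\,a\,e^{-H}(H+\Lambda).
\end{equation}
We take $c_*$ sufficiently small whenever \eqref{eq:large} is used.

\section{Proof of Theorem~\ref{thm:minimax}}

\subsection{Upper bound}

Let $M(A)=\E\widehat M(A)$. By Lemma~\ref{lem:vc}, with probability at least $1-\delta$, every half-space $A\subseteq\R^{d+1}$ satisfies
\begin{equation}\label{eq:event}
|\widehat M(A)-M(A)|\le\gamma_1,\qquad\bigl|\widehat M(A)^{1/2}-M(A)^{1/2}\bigr|\le\gamma_2 .
\end{equation}
We work on this event. Since $M(A)\le P_\theta(A)$ for every $\pi$, we have $\theta\in\CS$.

Under \eqref{eq:model}, we also have $M(A)\ge aP_\theta(A)$. Take $\theta'\in\CS\setminus\{\theta\}$, and define $\rho$, $\lambda$ and $A_t$ as in Section~\ref{sec:warm} with $t=\sqrt{H/2}$. Then $\bPhi(t)\ge e^{-H/2}/4$ by Lemma~\ref{lem:tail}.

\medskip\noindent\textbf{Case 1:} $\epsilon\le\epsilon_0$. We have $aP_\theta(A_t)\le P_{\theta'}(A_t)+2\gamma_1$. By \eqref{eq:shear} and \eqref{eq:small},
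\[
e^{-(\lambda^2-1)H/4}\ge1-\epsilon-\frac{2\gamma_1}{\bPhi(t)}\ge1-(1+16C_*)\eta .
\]
For small $\epsilon_0$ the right-hand side is at least $1/2$, so $\rho\le\lambda^2-1\lesssim\eta/H$. This is the required bound, because $\epsilon\le\Lambda\le1\le H$.

\medskip\noindent\textbf{Case 2:} $\epsilon>\epsilon_0$. We have $\{aP_\theta(A_t)\}^{1/2}\le P_{\theta'}(A_t)^{1/2}+2\gamma_2$, while $16\gamma_2^2\le a\bPhi(t)$ by \eqref{eq:large}. Thus $P_{\theta'}(A_t)\ge a\bPhi(t)/4$, and \eqref{eq:shear} gives $\lambda^2-1\le4(\Lambda+\log4)/H\lesssim\Lambda/H$. Since $\rho=(\lambda^2-1)/\lambda$ and $x\mapsto x/\sqrt{1+x}$ is increasing,
\[
\rho\lesssim\frac{\Lambda/H}{\sqrt{1+\Lambda/H}}=\frac{\Lambda}{\sqrt{H(H+\Lambda)}} .
\]

This bounds the diameter of $\CS$ in both cases. Taking $\widehat\theta$ to be a measurable selection from $\CS$, or zero if this set is empty, gives the upper bound on $r^*$.

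\subsection{Lower bound}

\begin{Lemma}\label{lem:fano}
Let $n\ge D$, $\rho>0$ and $c_0=10^{-3}$. Suppose that there is a distribution $M_0$ such that, for every unit vector $v$, some $M_v\in\cM(\rho v,\epsilon)$ satisfies $\KL(M_v,M_0)\le c_0D/n$. Then $r^*\ge\rho/2$.
\end{Lemma}

\begin{proof}
Otherwise, some estimator has error less than $\rho/2$ with probability at least $1-\delta$ under every $M_v$. The squared Hellinger distance $1-\int\sqrt{dP\,dQ}$ is at most $\KL(P,Q)/2$. By the triangle inequality, the Hellinger affinity of $M_v^{\otimes n}$ and $M_{-v}^{\otimes n}$ is therefore at least $(1-2c_0D/n)^n\ge e^{-4c_0D}$. On the other hand, the estimator yields a test between these laws with both error probabilities at most $\delta$, so the affinity is at most $2\sqrt{\delta(1-\delta)}\le\delta^{1/10}$. Hence $\log(1/\delta)\le D/25$, which gives $d\ge24D/25\ge24\log4$.

By the Gilbert--Varshamov bound, there are at least $e^{d/8}$ vectors in $\{\pm d^{-1/2}\}^d$ at pairwise distance at least one. Fano's inequality now yields $3d/32\le c_0D+\log2\le d/960+\log2$, so $d<8$. This is a contradiction.
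\end{proof}

We apply the lemma to three constructions. Throughout, $z=v^\top x$, and
\begin{equation}\label{eq:r}
r(z,y)=\frac{dP_{\rho v}}{dP_0}(x,y)=\exp(\rho yz-\rho^2z^2/2).
\end{equation}
We write $\E_0$ for expectation under $P_0$, and $\E_y$ for expectation over $y\sim N(0,1)$ with $z$ held fixed.

\medskip\noindent\textbf{Construction 1.} With $\pi\equiv1$ we have $\KL(P_{\rho v},P_0)=\rho^2/2$, so $r^*\gtrsim\sqrt{D/n}$.

\medskip\noindent\textbf{Construction 2.} Let $\epsilon>0$ and $q=\sqrt a$. Let $M_0$ have $\theta=0$ and $\pi\equiv q$, and let $M_v$ have $\theta=\rho v$ and $\pi=\{(q/r)\vee a\}\wedge1$. On the complete cases, the likelihood ratio is $L=\pi r/q$, and
\[
(L-1)_+=(qr-1)_+,\qquad(1-L)_+=(1-r/q)_+,\qquad|\log L|=\bigl(|\log r|-\Lambda/2\bigr)_+ .
\]
The substitution $y\mapsto\rho z-y$ shows that
\[
\E_y(L-1)_+=\int\{q\phi(y-\rho z)-\phi(y)\}_+\,dy=\int\{q\phi(y)-\phi(y-\rho z)\}_+\,dy=q\,\E_y(1-L)_+ .
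\]
Consequently $|\E_y(L-1)|\le(1-q)\E_y|L-1|$. Adding the contributions of the complete and incomplete cases, we obtain
\[
\KL(M_v,M_0)\le\chi^2(M_v,M_0)=q\,\E_0(L-1)^2+\frac{q^2}{1-q}\E_0\bigl[\{\E_y(L-1)\}^2\bigr]\le2\E_0(L-1)^2 .
\]
Let $W=y^2+z^2$, which is $\chi^2_2$ under $P_0$. For $\rho\le1/8$ we have $|\log r|\le\rho W$, so $|L-1|\le\rho We^{\rho W}\ind\{W>\Lambda/(2\rho)\}$. It follows that
\[
\E_0(L-1)^2\le\rho^2e^{-\Lambda/(16\rho)}\,\E_0\bigl(W^2e^{3W/8}\bigr)\lesssim\rho^2e^{-\Lambda/(16\rho)} .
\]
Take $\rho=c\Lambda/(H+\Lambda)$ with $c\le1/16$. Then $\rho\le c\Lambda/(1+\Lambda)\le c\epsilon$ and $e^{-\Lambda/(16\rho)}\le e^{-H-\Lambda}\le D/(n\epsilon^2)$. Thus $\KL(M_v,M_0)\lesssim c^2D/n$, and choosing $c$ small gives $r^*\gtrsim\Lambda/(H+\Lambda)$. This suffices when $\Lambda\le256H$.

\medskip\noindent\textbf{Construction 3.} Suppose that $\Lambda>256H$, so that $\epsilon>1/2$ and \eqref{eq:large} holds. Let
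\[
\rho=\sqrt{\frac{\Lambda}{256H}}>1,\qquad R=\frac{\sqrt\Lambda}2,\qquad\nu=\sqrt{1+\rho^2},\qquad E=\{(x,y):|y|>R\text{ or }|\rho z|>R/2\}.
\]
Define $M_v$ by $\pi=a$ on $E$ and $\pi=a\phi(0)/\phi(y-\rho z)$ off $E$. This satisfies \eqref{eq:model}, since $(y-\rho z)^2/2\le9R^2/8\le\Lambda$ off $E$. Under $M_0$, let $X\sim N(0,I_d)$ be independent of the response, and let the response have sub-density
\[
a\phi(0)\ind\{|y|\le R\}+a\nu^{-1}\phi(y/\nu)\ind\{|y|>R\}
\]
on $\R$, with the remaining mass on $\star$. This remaining mass is at least $1-a(R+1)\ge1/2$.

The complete-case densities of $M_v$ and $M_0$ agree off $E$. Under $P_{\rho v}$, we have $Y\sim N(0,\nu^2)$, and $E$ can occur only if $|\rho z|$ or $|\xi|$ exceeds $R/2$. Since $R^2/(8\rho^2)=8H$ and $\rho>1$,
\[
P_{\rho v}(E)\le2e^{-8H},\qquad M_v(E)\le2ae^{-8H},\qquad M_0(E)\le a(R+2)e^{-8H}.
\]
Write the divergence as $\int\{f\log(f/f_0)-f+f_0\}$, where $f$ and $f_0$ are the densities of $M_v$ and $M_0$. On $E$ we have $\log(f/f_0)\le\log\nu+y^2/(2\nu^2)$. By Cauchy--Schwarz, the complete cases therefore contribute at most $a(\log\nu+1)P_{\rho v}(E)^{1/2}+M_0(E)$.

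For the incomplete cases, $f$ and $f_0$ are the conditional probabilities of $\star$ given $x$, and the integrand is at most $(f-f_0)^2/f_0\le2|f-f_0|$. These cases contribute at most $2\{M_v(E)+M_0(E)\}$. By \eqref{eq:large},
\[
\KL(M_v,M_0)\lesssim a(1+\Lambda)e^{-4H}\le c_*ae^{-H}\le4c_*D/n .
\]
Lemma~\ref{lem:fano} gives $r^*\gtrsim\sqrt{\Lambda/H}\ge\Lambda/\sqrt{H(H+\Lambda)}$. This completes the proof of Theorem~\ref{thm:minimax}. \qed

\section{Proof of Proposition~\ref{prop:constant}}

Let $j_d=\sqrt{d/\{2(d+1)\}}$ and fix $\alpha\in(0,1)$. Jung's theorem states that a subset of $\R^d$ of diameter $\rho$ lies in a closed ball of radius $j_d\rho$, and that no smaller ball contains a regular $d$-simplex of side $\rho$.

For the upper bound, consider those $\theta'\in\CS$ that also satisfy $\{aP_{\theta'}(A)\}^{1/2}\le\widehat M(A)^{1/2}+\gamma_2$ for all half-spaces $A$. On the event \eqref{eq:event}, this set contains $\theta$. If two of its elements are at distance $\rho$, then \eqref{eq:shear} gives
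\[
\sqrt a\le e^{-\rho t^2/4}+2\gamma_2/\bPhi(t)^{1/2}.
\]
With $t^2=2(1-\alpha)\log n$, the last term is $o(1)$, so $\rho\le(\Lambda+o(1))/\{(1-\alpha)\log n\}$. Estimating $\theta$ by the centre of the smallest ball containing the set, we deduce that $\limsup r^*\log n\le j_d\Lambda/(1-\alpha)$.

For the lower bound, let $\theta_0,\ldots,\theta_d$ be the vertices of a regular simplex of side $\rho=(1-\alpha)\Lambda/\log n$, and let $p_j$ be the density of $P_{\theta_j}$. Put $f=\min_kp_k$. Let $M_j\in\cM(\theta_j,\epsilon)$ have complete-case density $f\vee(ap_j)$, and let $M_*$ have complete-case density $f$ and $X\sim N(0,I_d)$. Under $P_{\theta_j}$, each $\log(p_j/p_k)$ with $k\ne j$ is at most $(\rho+\rho^2)/2$ times a $\chi_2^2$ variable. Hence
\[
\mathrm{TV}(M_j,M_*)=\int(ap_j-f)_+\le\sum_{k\ne j}P_{\theta_j}\bigl(\log(p_j/p_k)>\Lambda\bigr)\le d\,e^{-\Lambda/(\rho+\rho^2)}=o(1/n).
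\]
Suppose that an estimator has error at most $r$ with probability at least $1-\delta$ under every $M_j$. Under $M_*^{\otimes n}$, it is then within $r$ of all $d+1$ vertices with probability at least $1-(d+1)\delta-o(1)>0$. Thus $r\ge j_d\rho$ for large $n$. Letting $\alpha\to0$ completes the proof. \qed

\section{Proof of Theorem~\ref{thm:efficient}}

\subsection{Proof of Proposition~\ref{prop:pilot}}

Let $\cL_n(\Delta)=n^{-1}\sum_i\Omega_i(|\xi_i-\Delta^\top X_i|-t)_+$, which is minimised at $\widetilde\theta-\theta$, and let $\cL=\E\cL_n$. For a unit vector $u$, write $z=u^\top X$ and $\zeta=\xi\,\mathrm{sgn}(z)$. A subgradient of $\rho\mapsto\Omega(|\xi-\rho z|-t)_+$ at $\rho\ge0$ is
\begin{equation}\label{eq:subgrad}
\Omega|z|\bigl(\ind\{\zeta<\rho|z|-t\}-\ind\{\zeta>t+\rho|z|\}\bigr).
\end{equation}

\medskip\noindent\textbf{Case 1:} $\epsilon\le\epsilon_0$. The variables $z$ and $\zeta$ are independent and standard Gaussian. By \eqref{eq:model} and Lemma~\ref{lem:tail}, for $t\rho\le1$ the expectation of \eqref{eq:subgrad} is at least
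\[
\E\bigl[|z|\{a\bPhi(t)-\bPhi(t+\rho|z|)\}\bigr]\ge\bPhi(t)\bigl\{\PP(|z|\ge1)(1-e^{-t\rho})-\epsilon\bigr\}\ge\bPhi(t)(t\rho/7-\epsilon).
\]
Integrating gives $\cL(\rho u)-\cL(0)\ge\rho\bPhi(t)(t\rho/14-\epsilon)$.

Let $U=\sup_{\|\Delta\|\le\rho}|(\cL_n-\cL)(\Delta)-(\cL_n-\cL)(0)|$. The loss is $1$-Lipschitz, so symmetrisation and the contraction inequality \citep[Theorem~4.12]{lt1991}, followed by Gaussian concentration of $\|X\|$, show that for $w>0$,
\[
\E e^{wU}\le\E\exp\bigl(4w\rho\|X\|/\sqrt n\bigr)\le\exp\bigl(4w\rho\sqrt{d/n}+8w^2\rho^2/n\bigr).
\]
Thus $U\lesssim\rho\sqrt{D/n}$ with probability at least $1-\delta/2$. Moreover, $\bPhi(t)\ge a^2e^{-H/2}/4\gtrsim\eta^{-1}\sqrt{D/n}$ by \eqref{eq:small}.

Take $\rho=K\eta/t$ for a large universal constant $K$, and require $\epsilon_0\le1/(2K)$ so that $t\rho\le1$. Then $\cL_n(\rho u)>\cL_n(0)$ for all $u$. By convexity, $\|\widetilde\theta-\theta\|\le\rho\lesssim\eta/\sqrt H$, as required.

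\medskip\noindent\textbf{Case 2:} $\epsilon>\epsilon_0$. Let $p_0=\bPhi(t)$. By Lemma~\ref{lem:tail},
\[
\frac{ae^{-H/4}}{\sqrt{H+\Lambda}}\lesssim p_0\le ae^{-H/4}.
\]
Hence \eqref{eq:large} gives $\gamma_2^2/p_0\lesssim e^{-3H/4}(H+\Lambda)^{3/2}\le c_*^{3/2}$, so $p_0\ge\gamma_2^2\ge D/n$.

The set $I=\{i:|\xi_i|>t\}$ is independent of the covariates, and a Chernoff bound gives $|I|\le12np_0$ with probability at least $1-\delta/8$. Given $I$, the Gaussian matrix with rows $(X_i)_{i\in I}$ has operator norm at most $\sqrt{|I|}+\sqrt d+\sqrt{2\log(8/\delta)}$ with probability at least $1-\delta/8$. On these events, by Cauchy--Schwarz,
\begin{equation}\label{eq:neg}
\sup_{\|u\|=1}\frac1n\sum_{i\in I}|u^\top X_i|\le C_1p_0
\end{equation}
for a universal constant $C_1$.

We claim that there exist $z_0\ge1$ and $b\in(0,t]$ such that
\begin{equation}\label{eq:claim}
a\bPhi(z_0)\bPhi(t-b)\ge(\sqrt{C_1}+2)^2p_0\qquad\text{and}\qquad b/z_0\lesssim\sqrt{(1+\Lambda)/H}.
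\end{equation}
Let $K$ be a large universal constant. If $t^2\ge K(1+\Lambda)$, take $z_0=\sqrt{1+\Lambda}$ and $b=K(1+\Lambda)/t$. Lemma~\ref{lem:tail} gives $\bPhi(t-b)\ge e^{tb/2}p_0$, so the product in \eqref{eq:claim} is at least $e^{(K/2-2)(1+\Lambda)}p_0/4$. If $t^2<K(1+\Lambda)$, take $z_0=\sqrt H/4$ and $b=t$. The product is then at least $ae^{-H/16}/8\ge e^{3H/16}p_0/8$, and $H$ is large by \eqref{eq:large}. In both situations the bound on $b/z_0$ is immediate, which proves the claim.

Apply Lemma~\ref{lem:vc} to the events $\{\Omega=1,\ u^\top X\ge z_0,\ \xi<b-t\}$, indexed by unit vectors $u$. By \eqref{eq:claim} and $\gamma_2^2\le p_0$, with probability at least $1-\delta/8$ they all have empirical frequency at least $(\sqrt{C_1}+1)^2p_0$. At $\rho=b/z_0$, the expression \eqref{eq:subgrad} is at least one on such an event, and it is always at least $-|z|\ind\{|\xi|>t\}$. By \eqref{eq:neg}, the convex function $\rho\mapsto\cL_n(\rho u)$ therefore has a positive subgradient at $b/z_0$ for every $u$. Hence $\|\widetilde\theta-\theta\|\le b/z_0$. The result follows because $1+\Lambda\lesssim\Lambda$ in this case. \qed

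\subsection{Analysis of the refinement}

If $m<1+\Lambda$, then $H/\log(e+d/H)\lesssim1+\Lambda$, and Proposition~\ref{prop:pilot} already gives the theorem. We may therefore assume that
\[
1+\Lambda\le m\le c_1H .
\]
In particular $H\ge1/c_1\ge2$, so $D/n\le2\epsilon^2e^{-H}$. Condition on a first sample for which the bound in Proposition~\ref{prop:pilot} holds. Then $\|\widetilde\theta-\theta\|^2\lesssim\Lambda/H\le c_1$. For small $c_1$, it follows that
\[
\|\widetilde\theta-\theta\|\le1\qquad\text{and}\qquad\|\mu_*\|^2\le\Lambda .
\]
Write $\ell=\log(e+d/H)$. Since $x\mapsto x\log\{e(1+d/x)\}$ is increasing,
\[
\log J\le m\log\{e(1+d/m)\}\le\frac{c_1H}{\ell}\bigl\{1+\log(1/c_1)+\log\ell+\ell\bigr\}\le c_1\{3+\log(1/c_1)\}H\le\frac H{10}.
\]

\medskip\noindent\textbf{Concentration.} The residual $Y-\widetilde\theta^\top X$ is a centred Gaussian with variance at most two. By H\"older's inequality and Lemma~\ref{lem:hermite}\emph{(a)}, each entry of the random matrix defining $\Gamma$ has second moment at most $e^{8s^2}7^{2m}\le e^{12c_1H}$. The number of blocks is at most $n$ by \eqref{eq:size}, and is $O(JD)$. Lemma~\ref{lem:mom} and a union bound show that, with probability at least $1-\delta/2$,
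\[
\|\widehat\Gamma-\Gamma\|_{\mathrm{op}}\lesssim J^{3/2}e^{6c_1H}\sqrt{D/n}\lesssim\epsilon\, e^{(6c_1-0.35)H}.
\]
Let $p$ be a polynomial of degree at most $m$ with $\E p(X)^2=1$. Gaussian integration by parts and Lemma~\ref{lem:hermite}\emph{(a)} give
\[
\bigl|\E\{p(X)^2\mu_*^\top X\}\bigr|=2\bigl|\E\{p(X)\mu_*^\top\nabla p(X)\}\bigr|\le2\sqrt m\,\|\mu_*\|\le2m .
\]
By Jensen's inequality, $G(\mu_*)\succeq e^{-2m}I_J$. Now $ae^{-2m}\ge e^{-3c_1H}$ and $H\ge1/c_1$, so for small $c_1$ we have $\|\widehat\Gamma-\Gamma\|_{\mathrm{op}}\le a\epsilon\,e^{-2m}$. Together with \eqref{eq:sandwich}, this yields
\begin{equation}\label{eq:emp-sandwich}
e^{-2\Lambda}G(\mu_*)\preceq\widehat\Gamma\preceq e^{\Lambda}G(\mu_*).
\end{equation}

\medskip\noindent\textbf{Error.} By \eqref{eq:emp-sandwich}, the problem \eqref{eq:program} is feasible, and every solution satisfies $G(\widehat\mu)\preceq e^{4\Lambda}G(\mu_*)$. Write $\widehat\mu-\mu_*=wu$ with $\|u\|=1$ and $0\le w\le2\sqrt\Lambda$. Let $g=(h_{m-1}+h_m)/\sqrt2$. For $z\sim N(0,1)$, Lemma~\ref{lem:hermite}\emph{(b)} gives $\E g(z)^2=1$ and $\E\{zg(z)^2\}=\sqrt m$.

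Put $p(x)=g\bigl(u^\top(x-\mu_*)\bigr)$. The quadratic form of $G(\mu)$ at the coefficient vector of $p$ is $e^{\|\mu\|^2/2}\,\E p(X+\mu)^2$. At $\mu_*$, this is at most $e^{\Lambda/2}$. At $\widehat\mu$, by Jensen's inequality, it is at least
\[
\E g(z+w)^2=\E\bigl\{g(z)^2e^{wz-w^2/2}\bigr\}\ge\exp\bigl(w\sqrt m-2\Lambda\bigr).
\]
Therefore $w\sqrt m\le7\Lambda$, and
\[
\|\widehat\theta-\theta\|=\frac ws\le\frac{7\Lambda}{\sqrt{c_1Hm}} .
\]
This is the stated bound, since $m\gtrsim1+\Lambda+H/\ell$.

\medskip\noindent\textbf{Running time.} The pilot \eqref{eq:pilot} is a linear program, and $J\le(e+n)^{1/10}$. Each entry of $G(\mu)$ is a product of $d$ explicit univariate Gaussian integrals. Hence the convex function
\[
F(\mu)=\lambda_{\max}\bigl(\widehat\Gamma^{-1/2}G(\mu)\widehat\Gamma^{-1/2}\bigr)
\]
and a subgradient of it can be evaluated in polynomial time. On the ball $\|\mu\|^2\le\Lambda$, Cauchy--Schwarz and Lemma~\ref{lem:hermite}\emph{(a)} give $G(\mu)\preceq3^me^\Lambda I_J$. So under \eqref{eq:emp-sandwich}, we have $0\le F\le e^{O(H)}=n^{O(1)}$ on this ball, and $\min F\le e^{2\Lambda}$.

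It is enough to minimise $F$ to within $e^{3\Lambda}-e^{2\Lambda}\ge\epsilon\ge n^{-1/2}$. The ellipsoid method minimises a convex function with values in $[-B,B]$ over a ball to within $\alpha$ in $O\bigl(d^2\log(2B/\alpha)\bigr)$ steps \citep[Theorem~2.4]{bubeck2015}. We may therefore stop the search after $O(d^2\log n)$ steps. \qed

\section{Proof of Theorem~\ref{thm:hard}}

\subsection{Matching moments}

In this subsection, expectations and norms are with respect to $z\sim N(0,1)$.

\begin{Lemma}\label{lem:match}
Let $\Lambda>0$, $m\in\mathbb N$ and $r(z)=\exp(\mu z-\rho^2z^2/2)$, where
\[
|\mu|\le\frac{\Lambda}{100\sqrt{m+\Lambda}}\qquad\text{and}\qquad\rho^2\le\frac{\Lambda}{240m}.
\]
There is a measurable $\pi:\R\to[a,1]$ such that $\E(\pi rp)=\sqrt a\,\E p$ for every polynomial $p$ of degree at most $m$.
\end{Lemma}

\begin{proof}
Let $\kappa=\Lambda/10$. We first show that
\begin{equation}\label{eq:w}
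e^{-\kappa}\le\E(wr)\le e^\kappa\qquad\text{whenever }w\ge0,\ \E w=1\text{ and }\|w\|_2\le4\cdot3^m .
\end{equation}
By Cauchy--Schwarz, $\E(we^{z^2/8})\le2^{1/4}\|w\|_2\le e^{3m}$. Two applications of Jensen's inequality give $\E(wz^2)\le24m$ and
\[
\E(wr)\ge\exp\bigl(-5|\mu|\sqrt m-12\rho^2m\bigr)\ge e^{-\kappa}.
\]
Next, let $\alpha=\Lambda/\{60(m+\Lambda)\}$. Since $\mu z\le\alpha z^2/8+2\mu^2/\alpha$ and $\alpha\le1$, we have $\E(wr)\le\exp(3m\alpha+2\mu^2/\alpha)\le e^\kappa$. This proves \eqref{eq:w}.

The set $\Pi=\{\pi:a\le\pi\le1\}$ is convex and weakly compact in $L^2$. Its image under $\pi\mapsto\bigl(\E(\pi rh_j)\bigr)_{j=0}^m$ is therefore compact and convex. By the separation theorem, it suffices to show that
\begin{equation}\label{eq:dual}
\sqrt a\,\E p\le\sup_{\pi\in\Pi}\E(\pi rp)=\E\{r(p_+-ap_-)\}
\end{equation}
for every $p$ of degree at most $m$ with $\E|p|=1$. For such $p$, Lemma~\ref{lem:hermite}\emph{(a)} gives $\|p\|_2\le3^m$. Write $A=\E p_+$ and $B=\E p_-=1-A$, and recall that $a=e^{-10\kappa}$.

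\medskip\noindent\textbf{Case 1:} $A\ge1/4$. Applying \eqref{eq:w} to $p_+/A$ and to $|p|$, we obtain
\[
\E\{r(p_+-ap_-)\}=(1+a)\E(rp_+)-a\E(r|p|)\ge(e^{-\kappa}-2a\sinh\kappa)A-ae^\kappa B .
\]
This is at least $\sqrt a(A-B)$, because $ae^\kappa\le\sqrt a$ and $e^{-\kappa}-\sqrt a=2e^{-3\kappa}\sinh2\kappa\ge2a\sinh\kappa$.

\medskip\noindent\textbf{Case 2:} $A<1/4$, so that $B-A>1/2$. Applying \eqref{eq:w} to $p_-/B$ and to $|p|$, we obtain
\begin{align*}
\E\{r(ap_--p_+)\}&\le a\{2\E(rp_-)-\E(r|p|)\}\le a\{e^\kappa(B-A)+2\sinh\kappa\}\\
&\le ae^\kappa(1+4\kappa)(B-A)\le\sqrt a\,(B-A).
\end{align*}
Thus \eqref{eq:dual} holds in both cases.
\end{proof}

\subsection{The hard instances}

Let
\[
t=\sqrt{40T},\qquad m=\Bigl\lceil\frac{40T}{\log(d/T)}\Bigr\rceil,\qquad\rho=\frac{\Lambda}{100\,t\sqrt{m+\Lambda}},\qquad\beta=(T/d)^{1/4}.
\]
Then $\rho$ has the stated order, $\beta\le1/2$ and $\beta^m\le N^{-10}$. Since $\Lambda\le T\le t^2$, we also have $\rho\le1/100$ and $\rho^2m\le\Lambda/240$.

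Let $q=\sqrt a$, and let $r(z,y)$ be as in \eqref{eq:r}. For $|y|\le t$, let $\pi(\cdot,y)$ be given by Lemma~\ref{lem:match} with $\mu=\rho y$. For $|y|>t$, set $\pi(\cdot,y)\equiv1$. The admissible pairs $\bigl(y,\pi(\cdot,y)\bigr)$ form a closed subset of the compact metrisable space $[-t,t]\times\Pi$, so by the Kuratowski--Ryll-Nardzewski selection theorem we may take $\pi$ to be jointly measurable. Let $M_v$ have $\theta=\rho v$ and observation probability $\pi(v^\top x,y)$. Let $M_0$ have $\theta=0$ and observation probability $q$.

Put $g=\pi r-q$ and expand $g(z,y)=\sum_{j\ge0}g_j(y)h_j(z)$. By construction, $g_j(y)=0$ when $j\le m$ and $|y|\le t$. Since $|g|\le r\vee1$ and $\E_0r^4=(1-12\rho^2)^{-1/2}\le2$, we have $\E_0g^4\le3$. By Cauchy--Schwarz,
\begin{equation}\label{eq:coeffs}
\sum_{j\ge0}\E_0g_j^2\le\sqrt3,\qquad\sum_{j\le m}\E_0g_j^2\le\E_0\bigl(g^2\ind\{|y|>t\}\bigr)\le\sqrt3\,e^{-t^2/4}=\sqrt3\,N^{-10}.
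\end{equation}
The function $w_v=dM_v/dM_0-1$ equals $g(v^\top x,y)/q$ at $(x,y)$, and $-\E_yg(v^\top x,y)/(1-q)$ at $(x,\star)$. By Lemma~\ref{lem:hermite}\emph{(b)}, the inner products in $L^2(M_0)$ are
\[
\langle w_v,w_{v'}\rangle=\sum_{j\ge0}(v^\top v')^j\Bigl\{\frac{\E_0g_j^2}{q}+\frac{(\E_0g_j)^2}{1-q}\Bigr\}.
\]
Our assumption on $\epsilon$ implies that $q(1-q)\ge1/(4N)$. Thus \eqref{eq:coeffs} gives $|\langle w_v,w_{v'}\rangle|\le8N(|v^\top v'|^{m+1}+N^{-10})$.

By Hoeffding's inequality and a union bound, there is a set $\cV\subseteq\{\pm d^{-1/2}\}^d$ with $|v^\top v'|\le\beta$ for distinct elements and with
\[
|\cV|=\lfloor e^{d\beta^2/4}\rfloor\ge Q^2/2,\qquad\text{where }Q=N^{\sqrt{d/T}/8}\ge N^6 .
\]
As $N\ge16$, for distinct $v,v'\in\cV$ we have
\begin{equation}\label{eq:corr}
\langle w_v,w_v\rangle\le N^2,\qquad|\langle w_v,w_{v'}\rangle|\le N^{-8},\qquad\|v-v'\|\ge1 .
\end{equation}

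\subsection{The two lower bounds}

\emph{(a)} Let $|f|\le1$, and suppose that $\E_{M_v}f-\E_{M_0}f=\langle f,w_v\rangle>1/N$ for $k$ elements of $\cV$. Summing over these elements and using Cauchy--Schwarz and \eqref{eq:corr}, we find that $k^2/N^2\le kN^2+k^2N^{-8}$, so $k\le2N^4$. The same bound applies to $-f$.

Let the oracle return $\E_{M_0}f$ whenever this is within tolerance, and $\E_{M_V}f$ otherwise. Fix the internal randomness of the algorithm, and consider the run in which every answer is $\E_{M_0}f$. This is the actual run for all but at most $4N^4Q$ values of $V$. Its output is at distance less than $\rho/2$ from $\rho v$ for at most one $v\in\cV$. Hence
\[
\PP\bigl(\|\widehat\theta-\rho V\|<\rho/2\bigr)\le\frac{4N^4Q+1}{|\cV|}\le\frac{10N^4}{Q}\le0.1 .
\]

\noindent\emph{(b)} The likelihood ratio of the mixture with respect to $M_0^{\otimes N}$ is $\sum_{S\subseteq\{1,\ldots,N\}}\E_V\prod_{i\in S}w_V(Z_i)$. Let $K=\lfloor\sqrt{d/T}/24\rfloor$. Since each $w_v$ has mean zero, the summands are mutually orthogonal, and those with $|S|>K$ are orthogonal to $f$. By \eqref{eq:corr} and $N^{3K}\le Q$, the summands with $1\le|S|\le K$ have total squared norm
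\[
\sum_{k=1}^K\binom Nk\E\bigl(\langle w_V,w_{V'}\rangle^k\bigr)\le\sum_{k=1}^K\Bigl(N^{-7k}+\frac{N^{3k}}{|\cV|}\Bigr)\le2N^{-7}+\frac4Q\le N^{-2},
\]
where $V'$ is an independent copy of $V$. The claim follows by Cauchy--Schwarz. \qed

\section{Auxiliary lemmas}

The following results are standard.

\begin{Lemma}\label{lem:tail}
The function $x\mapsto e^{x^2/2}\bPhi(x)$ is decreasing, and for $x\ge0$,
\[
\frac{e^{-x^2}}4\le\frac{\phi(x)}{1+x}\le\bPhi(x)\le\frac{e^{-x^2/2}}2 .
\]
\end{Lemma}

\begin{proof}
Monotonicity and the last inequality follow from $e^{x^2/2}\bPhi(x)=\int_0^\infty e^{-xu}\phi(u)\,du$. The middle inequality follows from the bound $\bPhi(x)\ge2\phi(x)/(x+\sqrt{4+x^2})$ of \citet{birnbaum1942}. The first holds because $(1+x)e^{-x^2/2}\le3/2$.
\end{proof}

\begin{Lemma}\label{lem:vc}
There is a universal constant $C_*\ge1$ with the following property. Let $P_n$ be the empirical measure of $n\ge D$ independent draws from $P$, let $\mathcal A$ be a suitably measurable class of sets with VC dimension at most $d+2$, and define $\gamma_1,\gamma_2$ by \eqref{eq:gammas}. With probability at least $1-\delta/8$, every $A\in\mathcal A$ satisfies
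\[
|P_n(A)-P(A)|\le\gamma_1\qquad\text{and}\qquad\bigl|P_n(A)^{1/2}-P(A)^{1/2}\bigr|\le\gamma_2 .
\]
\end{Lemma}

\begin{proof}
The first bound is the chaining form of the Vapnik--Chervonenkis inequality \citep[Section~3]{bbl2005}. For the second, \citet[Theorem~5.1]{bbl2005} show that, with probability at least $1-2\alpha$, every $A\in\mathcal A$ satisfies
\[
|P_n(A)-P(A)|\le2\sqrt{\{P_n(A)\vee P(A)\}\,\frac{\log S(2n)+\log(4/\alpha)}{n}},
\]
where $S$ is the shatter function of $\mathcal A$. By Sauer's lemma, $\log S(2n)\lesssim d\log(en/d)\le D\log(en/D)$.
\end{proof}

\begin{Lemma}\label{lem:hermite}
Let $X\sim N(0,I_d)$.
\begin{itemize}
\item[(a)] If $p$ is a polynomial of degree at most $m$, then $\|p(X)\|_k\le(k-1)^{m/2}\|p(X)\|_2$ for $k\ge2$. Moreover, $\|p(X)\|_2\le3^m\|p(X)\|_1$ and $\E\|\nabla p(X)\|^2\le m\,\E p(X)^2$.
\item[(b)] We have $zh_j(z)=\sqrt{j+1}\,h_{j+1}(z)+\sqrt j\,h_{j-1}(z)$. For unit vectors $v$ and $v'$, we have $\E\{h_j(v^\top X)h_k(v'^\top X)\}=(v^\top v')^j\ind\{j=k\}$.
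\end{itemize}
\end{Lemma}

\begin{proof}
For hypercontractivity and the properties of Hermite polynomials, see \citet[Chapter~11]{odonnell2014}. The comparison with the $L^1$ norm follows from the case $k=4$ and the inequality $\|p\|_2^2\le\|p\|_1^{2/3}\|p\|_4^{4/3}$.
\end{proof}

\begin{Lemma}\label{lem:mom}
Let $\alpha\in(0,1)$ and $B=\lceil8\log(1/\alpha)\rceil\le n$. Given $n$ independent copies of a random variable with variance at most $\varsigma^2$, form $B$ disjoint blocks of size $\lfloor n/B\rfloor$. With probability at least $1-\alpha$, the median of the block means is within $\varsigma\sqrt{8B/n}$ of the expectation.
\end{Lemma}

\begin{proof}
By Chebyshev's inequality, each block mean violates this bound with probability at most $1/4$. By Hoeffding's inequality, the probability that at least half of them do so is at most $e^{-B/8}$.
\end{proof}

\end{document}
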